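\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\RT}{\operatorname{Re}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\Sq}{\mathrm{S}^2_q}
\newcommand{\SU}{\mathrm{SU}_q(2)}

\begin{document}

\title{Unitarity of matrix elements and the twisted cyclic cocycle
of the standard Podle\'s sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schm\"udgen and Wagner showed that the volume form of the 2-dimensional
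calculus on the standard Podle\'s sphere defines a non-trivial twisted cyclic
cocycle, and that this cocycle is a residue of a trace involving the Dirac
operator. We give a short proof of their theorem. Each of its three main steps
reduces to the orthonormality of the rows of a unitary corepresentation matrix
of $\SU$.
\end{abstract}

\noindent
{\it Keywords:} Podle\'s sphere, Dirac operator, universal differential
calculus, twisted cyclic cohomology\\
{\it Mathematics Subject Classifications (2020):} 58B34, 58B32, 46L87, 17B37

\setcounter{section}{-1}
\section{Introduction}

The standard Podle\'s sphere $\Sq$ carries an equivariant Dirac operator $D$
\cite{DS,SW}, and the commutators $\dd x=\im[D,x]$ generate a covariant
differential calculus. The main theorem of Schm\"udgen and Wagner
\cite[Theorem 4.5]{SW} concerns the volume form $\omega$ of this calculus and
the invariant state $h$. It says that the associated twisted cyclic cocycle is
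invariant and non-trivial, and that
\begin{align*}
\tau_{\omega,h}(x_0,x_1,x_2)
&=h\big(x_0(R_F(x_1)R_E(x_2)-q^2R_E(x_1)R_F(x_2))\big)\\
&=\frac{\log q}{q-q^{-1}}\,\res_{z=2}\,
\tr_\cK\gamma_qK^2|D|^{-z}x_0[D,x_1][D,x_2].
\end{align*}
The notation is explained below, and the complete statement is
Theorem \ref{main}.

The proof in \cite{SW} has three substantial parts. The identification of the
2-forms, due to Heckenberger, relies on Podle\'s' calculus \cite{P} and on
classification and structure theorems of Heckenberger and Kolb. The trace
formula is obtained from crossed product relations between unbounded operators,
the uniqueness of the invariant state, and analytic continuation.
Non-triviality is checked on a chain with seven terms.

We derive all three parts from the identity
\begin{equation}\label{unit}
\sum_k t^l_{mk}\,(t^l_{nk})^*=\delta_{mn}
\end{equation}
for the Peter--Weyl matrices of $\SU$. For $l=2$ it says that the first and
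second derivatives of the five spherical harmonics $t^2_{0k}$ form an invertible
matrix. Together with the Leibniz rule, this gives all relations between 2-forms
at once. For $l=\frac12,\frac32,\dots$ it evaluates the trace on each eigenspace
of $|D|$ by a one-line computation. For $l=\frac12$ it gives non-triviality. The
only results we quote are the textbook formulas for $\SU$ listed in
Section \ref{S2}.

Several ingredients have appeared before. The description of forms by
homogeneous components of $\mathcal{O}(\SU)$ is found in the work of Majid
\cite{M} and of Neshveyev and Tuset \cite{NT}. They restrict the 3-dimensional
calculus of $\SU$ to the sphere, which leaves the universality of the resulting
2-forms as a separate question. Wagner \cite{W} simplified the treatment of $D$
by the same grading, but takes the volume form from \cite{SW}. Universal
calculi on all irreducible quantum flag manifolds are treated in \cite{HK,T}.
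Closest to our Section \ref{S3} is the work of Mesland and Rennie \cite{MR}, who
decompose the two-tensors of the Dirac calculus with the help of matrix
elements, including those of spin 2. Our Lemma \ref{jets} can be viewed as a
matrix version of Woronowicz's Maurer--Cartan argument \cite{Wo}.

The trace formula also follows from a general lemma on invariant normal states
\cite[Lemma 1.2]{NT}. Our argument imitates instead the classical addition
theorem for spherical harmonics. The idea of detecting the cocycle by a
projection comes from the index computations in \cite{NT,W,LRZ}, of which we
need only the simplest case. Hadfield \cite{H} located the class of the cocycle
by computing the whole twisted cyclic homology.

Section \ref{S1} contains two standard lemmas on twisted cocycles, and
Section \ref{S2} fixes the conventions, which are those of \cite{SW}. We compute
the differential calculus in Section \ref{S3} and prove the theorem in
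Section \ref{S4}. The real structure and the uniqueness of the first order
calculus, which belong to a different theorem of \cite{SW}, are neither used nor
reproved.

We fix $0<q<1$ and write $\lambda=q-q^{-1}$ and $[n]=(q^n-q^{-n})/\lambda$.

\section{Twisted cyclic cocycles and projections}\label{S1}

Let $\sigma$ be an automorphism of a unital algebra $\cX$. Following \cite{KMT},
put, for an $(n+1)$-linear form $\varphi$ on $\cX$,
\begin{align*}
(b_\sigma\varphi)(x_0,\dots,x_{n+1})
&=\sum_{j=0}^n(-1)^j\varphi(x_0,\dots,x_jx_{j+1},\dots,x_{n+1})\\
&\qquad+(-1)^{n+1}\varphi(\sigma(x_{n+1})x_0,x_1,\dots,x_n),\\
(\lambda_\sigma\varphi)(x_0,\dots,x_n)
&=(-1)^n\varphi(\sigma(x_n),x_0,\dots,x_{n-1}).
\end{align*}
The {\it $\sigma$-twisted cyclic $n$-cocycles} are the solutions of
$b_\sigma\varphi=0$, $\lambda_\sigma\varphi=\varphi$. Such a cocycle is
{\it trivial} if it equals $b_\sigma\psi$ for some $\psi$ with
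$\lambda_\sigma\psi=\psi$. We regard multilinear forms as functionals on tensor
powers of $\cX$.

Suppose that the 2-forms of a differential calculus on $\cX$ are freely
generated by an element $\omega$ commuting with $\cX$. Then $\pi(x\omega)=x$
defines a bimodule isomorphism onto $\cX$. For a linear functional $h$ on $\cX$,
set
$$
\tau_{\omega,h}(x_0,x_1,x_2)=h(\pi(x_0\,\dd x_1\wedge\dd x_2)).
$$
The next two lemmas are twisted forms of arguments of Connes \cite{C}; see also
\cite{KMT,NT,W}.

\begin{lemma}\label{cocycle}
If $h(xy)=h(\sigma(y)x)$ and $h(\pi(\dd x\wedge\dd y))=0$ for all $x,y\in\cX$,
then $\tau_{\omega,h}$ is a $\sigma$-twisted cyclic 2-cocycle.
\end{lemma}

\begin{proof}
Write $\int=h\circ\pi$, so that $\int\rho x=\int\sigma(x)\rho$ for every 2-form
$\rho$. By the Leibniz rule, the first three terms of
$(b_\sigma\tau_{\omega,h})(x_0,\dots,x_3)$ add up to
$\int x_0\,\dd x_1\wedge\dd x_2\,x_3$, which cancels the fourth. Cyclicity
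follows by applying $\int$ to
$$
\dd x_0\wedge\dd x_1\,x_2-x_0\,\dd x_1\wedge\dd x_2
=\dd x_0\wedge\dd(x_1x_2)-\dd(x_0x_1)\wedge\dd x_2. \qedhere
$$
\end{proof}

\begin{lemma}\label{test}
Let $p=(p_{ij})$ be an idempotent matrix over $\cX$, and let $w_i$ be scalars
with $w_i\,\sigma(p_{ki})=w_k\,p_{ki}$ for all $i,k$. Then every trivial
2-cocycle vanishes on
$\eta=\sum_{i,j,k}w_i\,p_{ij}\otimes p_{jk}\otimes p_{ki}$.
\end{lemma}

\begin{proof}
Let $\psi(x,y)=-\psi(\sigma(y),x)$. Since $p^2=p$, the first two terms of
$(b_\sigma\psi)(\eta)$ cancel and the third is
$T=\sum_{j,k}w_k\,\psi(p_{kj},p_{jk})$. But
$$
T=-\sum_{j,k}w_k\,\psi(\sigma(p_{jk}),p_{kj})
=-\sum_{j,k}w_j\,\psi(p_{jk},p_{kj})=-T. \qedhere
$$
\end{proof}

\section{Preliminaries on $\SU$ and $\Sq$}\label{S2}

The facts in this section are standard; see \cite[Chapters 3 and 4]{KS}. Let
$\cA=\mathcal{O}(\SU)$, and let $\cU=\cU_q(\mathrm{su}_2)$ have the usual
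generators $E,F,K^{\pm1}$, with $K=K^*$ group-like and
$\Delta(X)=X\otimes K+K^{-1}\otimes X$ for $X=E,F$. The dual pairing makes $\cA$
a left and right $\cU$-module $*$-algebra, with commuting actions $\lact$ and
$\ract$. We put
$$
R_E(x)=-q^{-1}\,x\ract E,\qquad R_F(x)=-q\,x\ract F .
$$
The Haar state $h$ of $\cA$ is invariant under both actions. In particular,
$h\circ R_E=h\circ R_F=0$. It has the modular property
\begin{equation}\label{modular}
h(xy)=h\big((K^{-2}\lact y\ract K^{-2})\,x\big),\qquad x,y\in\cA .
\end{equation}

For $l\in\frac12\mathbb{N}_0$, let $t^l=(t^l_{jk})_{j,k=-l}^{l}$ be the spin $l$
corepresentation matrix. It is unitary, so \eqref{unit} holds. For
$l=\frac12$,
$$
t^{1/2}=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad a^*=d,\quad b^*=-qc .
$$
The elements $v^l_{jk}=[2l+1]^{1/2}q^jt^l_{jk}$ are a basis of $\cA$,
orthonormal for $(x,y)=h(y^*x)$. Each row of $t^l$ spans a spin $l$ module under
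$\lact$. With $\alpha^l_j=([l-j][l+j+1])^{1/2}$, we have
\begin{gather}
K\lact t^l_{jk}=q^kt^l_{jk},\qquad t^l_{jk}\ract K=q^jt^l_{jk},\label{weights}\\
R_E(t^l_{jk})=-q^{-1}\alpha^l_{j-1}\,t^l_{j-1,k},\qquad
R_F(t^l_{jk})=-q\,\alpha^l_j\,t^l_{j+1,k}.\label{ladder}
\end{gather}

We grade $\cA$ by the row index:
$$
\cA_j=\{x\in\cA\,;\,x\ract K=q^jx\}=\mathrm{Lin}_{l,k}\{t^l_{jk}\},
\qquad j\in\tfrac12\mathbb{Z}.
$$
Then $\cA_m\cA_n\subseteq\cA_{m+n}$ and $\cA_m^*=\cA_{-m}$. The map $R_E$ lowers
the degree by one, and $R_F$ raises it by one. The coproduct of $X=E,F$ gives
the Leibniz rule
\begin{equation}\label{leibniz}
R_X(xy)=q^{n}R_X(x)\,y+q^{-m}x\,R_X(y),\qquad x\in\cA_m,\ y\in\cA_n .
\end{equation}

The coordinate algebra of the standard Podle\'s sphere is
$\cB=\mathcal{O}(\Sq)=\cA_0$. From now on $\sigma(x)=K^{-2}\lact x$. By
\eqref{modular}, $h(xy)=h(\sigma(y)x)$ on $\cB$. Since
$\alpha^l_{-1}=\alpha^l_0$, formula \eqref{ladder} shows that
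$R_ER_F=R_FR_E$ on $\cB$.

\section{The Dirac operator and its 2-forms}\label{S3}

Let $V^\pm=\cA_{\pm1/2}$, with Hilbert space closures $\cK^\pm$, and let
$\cK=\cK^+\oplus\cK^-$. On $V=V^+\oplus V^-$ define
$$
D=\begin{pmatrix}0&R_F\\R_E&0\end{pmatrix},\qquad
\gamma_q=\begin{pmatrix}1&0\\0&-q^2\end{pmatrix},\qquad Kv=K\lact v .
$$
By \eqref{ladder}, $Dv^l_{\pm1/2,k}=-[l+\frac12]\,v^l_{\mp1/2,k}$ for
$l=\frac12,\frac32,\dots$. Hence $D$ is essentially self-adjoint, and its closure
satisfies $|D|v^l_{\pm1/2,k}=[l+\frac12]\,v^l_{\pm1/2,k}$. Elements of $\cA$ act
by left multiplication. They are bounded operators, because $\cA$ is spanned by
entries of unitary matrices. For $x\in\cB$, the rule \eqref{leibniz} yields
\begin{equation}\label{comm}
[D,x]=\begin{pmatrix}0&q^{-1/2}R_F(x)\\q^{1/2}R_E(x)&0\end{pmatrix}.
\end{equation}

Put $\dd x=\im[D,x]$, and let $\Gamma$ be the $\cB$-bimodule spanned by the
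operators $\dd x\,y$ with $x,y\in\cB$. As in \cite{SW}, the 2-forms are those of
the universal calculus over $\Gamma$. That is, $\Gamma^{\wedge2}$ is the
quotient of $\Gamma\otimes_\cB\Gamma$ by the sub-bimodule generated by
$$
N=\Big\{\sum_i\dd x_i\otimes\dd y_i\,;\ \sum_i\dd x_i\,y_i=0\Big\}.
$$

To find $N$, we use the five operators $\partial_m:\cB\to\cA_m$ given by
$$
\partial_{-2}=R_E^2,\quad \partial_{-1}=R_E,\quad \partial_0=R_ER_F=R_FR_E,\quad
\partial_1=R_F,\quad \partial_2=R_F^2 .
$$
The key observation is that they satisfy no linear relations.

\begin{lemma}\label{jets}
Given $g_m\in\cA_m$, $m=-2,\dots,2$, there are $x_k,y_k\in\cB$, $k=-2,\dots,2$,
such that $\sum_k\partial_m(x_k)\,y_k=g_m$ for all five $m$.
\end{lemma}

\begin{proof}
Take $x_k=t^2_{0k}$. By \eqref{ladder}, $\partial_m(x_k)=\kappa_mt^2_{mk}$ with
constants $\kappa_m\ne0$. The elements $y_k=\sum_n\kappa_n^{-1}(t^2_{nk})^*g_n$
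have degree zero, and the assertion is \eqref{unit} for $l=2$.
\end{proof}

\begin{lemma}\label{oneforms}
There are bimodule isomorphisms
\begin{align*}
\Gamma&\cong\cA_{-1}\oplus\cA_1, &
\dd x&\mapsto(R_E(x),R_F(x)),\\
\Gamma\otimes_\cB\Gamma&\cong\cA_{-2}\oplus\cB\oplus\cB\oplus\cA_2, &
(e,f)\otimes(e',f')&\mapsto(ee',ef',fe',ff').
\end{align*}
\end{lemma}

\begin{proof}
Send $(e,f)\in\cA_{-1}\oplus\cA_1$ to the operator
$\im\left(\begin{smallmatrix}0&q^{-1/2}f\\q^{1/2}e&0\end{smallmatrix}\right)$ on
$V$. This is a bimodule map. It is injective, since by \eqref{unit} only zero
annihilates a row of $t^{1/2}$ from the left. Its image is $\Gamma$ by
\eqref{comm} and Lemma \ref{jets}.

For $m,n=\pm1$, the multiplication $\cA_m\otimes_\cB\cA_n\to\cA_{m+n}$ has the
inverse $g\mapsto\sum_kt^1_{mk}\otimes(t^1_{mk})^*g$. This follows from
\eqref{unit}, because $(t^1_{mk})^*e\in\cB$ can be moved across the tensor sign
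when $e\in\cA_m$.
\end{proof}

We use these isomorphisms as identifications. Since $R_E$ and $R_F$ commute with
$\lact$, the natural action of $\cU$ on $\Gamma$ and on $\Gamma\otimes_\cB\Gamma$
becomes the action $\lact$ on each component. Thus
$$
\pi:\Gamma\otimes_\cB\Gamma\to\cB,\qquad \pi(g,u,v,g')=v-q^2u,
$$
is a surjective $\cU$-linear bimodule map, and
\begin{equation}\label{pi}
\pi(\dd x\otimes\dd y)=R_F(x)R_E(y)-q^2R_E(x)R_F(y).
\end{equation}

\begin{lemma}\label{twoforms}
We have $N=\ker\pi$, and $h(\pi(\dd x\otimes\dd y))=0$ for all $x,y\in\cB$.
\end{lemma}

\begin{proof}
For $x,y\in\cB$ and $X=E,F$, the rule \eqref{leibniz} can be written as
\begin{equation}\label{parts}
\begin{aligned}
R_E(x)R_X(y)&=q^{-1}\big(R_X(R_E(x)\,y)-R_XR_E(x)\,y\big),\\
R_F(x)R_X(y)&=q\,\big(R_X(R_F(x)\,y)-R_XR_F(x)\,y\big).
\end{aligned}
\end{equation}
The relation $\sum_i\dd x_i\,y_i=0$ means that
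$\sum_i\partial_{\pm1}(x_i)y_i=0$. When it holds, the first terms on the right of
\eqref{parts} sum to zero, and we obtain
$$
\sum_i\dd x_i\otimes\dd y_i=-\sum_i\big(q^{-1}\partial_{-2}(x_i)y_i,\
q^{-1}\partial_0(x_i)y_i,\ q\,\partial_0(x_i)y_i,\ q\,\partial_2(x_i)y_i\big).
$$
This element lies in $\ker\pi$. Conversely, any element $(g,u,q^2u,g')$ of
$\ker\pi$ arises in this way: apply Lemma \ref{jets} to
$(g_{-2},\dots,g_2)=(-qg,\,0,\,-qu,\,0,\,-q^{-1}g')$.

Finally, inserting \eqref{parts} into \eqref{pi} gives
$$
\pi(\dd x\otimes\dd y)=q\,R_E(R_F(x)\,y)-q\,R_F(R_E(x)\,y),
$$
and $h$ vanishes on the ranges of $R_E$ and $R_F$.
\end{proof}

Consequently $N$ is already a sub-bimodule, and $\pi$ induces a $\cU$-linear
bimodule isomorphism $\Gamma^{\wedge2}\to\cB$, which we also call $\pi$. The
{\it volume form} $\omega=\pi^{-1}(1)$ is therefore invariant, commutes with
$\cB$, and generates $\Gamma^{\wedge2}$ freely. Every invariant 2-form is a
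multiple of $\omega$, because the invariant elements of $\cB$ are the scalars.

\section{The cocycle and the trace formula}\label{S4}

For $x_0,x_1,x_2\in\cB$, let
\begin{equation}\label{tau}
\tau(x_0,x_1,x_2)=h\big(x_0(R_F(x_1)R_E(x_2)-q^2R_E(x_1)R_F(x_2))\big).
\end{equation}

\begin{lemma}\label{nontrivial}
The form $\tau$ equals $\tau_{\omega,h}$. It is a non-trivial $\sigma$-twisted
cyclic 2-cocycle, and $\tau(f\lact\xi)=\varepsilon(f)\tau(\xi)$ for $f\in\cU$
and $\xi\in\cB^{\otimes3}$.
\end{lemma}

\begin{proof}
The equality $\tau=\tau_{\omega,h}$ is \eqref{pi}. Hence $\tau$ is a twisted
cyclic cocycle by Lemmas \ref{cocycle} and \ref{twoforms}. It is invariant
because $R_E$, $R_F$, the multiplication and $h$ are $\cU$-linear.

Let $r=(a,b)$ and $s=(c,d)$ be the rows of $t^{1/2}$. By \eqref{unit},
$$
rr^*=ss^*=1,\qquad sr^*=0 .
$$
So $p=s^*s$ is an idempotent matrix over $\cB$, with indices $\pm\frac12$. By
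\eqref{weights}, $\sigma(p_{ki})=q^{2k-2i}p_{ki}$, and Lemma \ref{test} applies
with $w_i=q^{2i}$. It remains to show that $\tau(\eta)\neq0$.

Since $s^*=(-q^{-1}b,\,a)^{\mathrm t}$, formula \eqref{ladder} gives
$$
R_E(s)=-q^{-1}r,\qquad R_F(s^*)=r^*,\qquad R_F(s)=0,\qquad R_E(s^*)=0 .
$$
By \eqref{leibniz}, $R_E(p)=-q^{-1/2}s^*r$ and $R_F(p)=q^{1/2}r^*s$. Therefore
$pR_F(p)=0$ and $pR_E(p)R_F(p)=-p$. As
$h(p_{ii})=\|t^{1/2}_{1/2,i}\|^2=q^{-1}[2]^{-1}$, we get
$$
\tau(\eta)=q^2\sum_{i=\pm1/2}q^{2i}h(p_{ii})=q\ne0. \qedhere
$$
\end{proof}

Up to tensors having a factor $1$, on which $\tau$ vanishes, $\eta$ is $-q$ times
the seven-term chain of \cite{SW}. Our value thus agrees with the value $-1$
found there.

\begin{lemma}\label{zeta}
The series $\zeta(z)=\sum_{n\ge1}[n]^{-z}[2n]$ converges absolutely for
$\RT z>2$. It extends meromorphically to $\RT z>0$, with a simple pole of residue
$\lambda/\log q$ at $z=2$.
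\end{lemma}

\begin{proof}
Put $\mu=-\lambda>0$. Locally uniformly in $z$, the $n$-th term is
$$
\mu^{z-1}q^{n(z-2)}(1-q^{2n})^{-z}(1-q^{4n})
=\mu^{z-1}q^{n(z-2)}+O(q^{n\RT z}).
$$
Hence $\zeta(z)$ differs from $\mu^{z-1}/(q^{2-z}-1)$ by a function holomorphic
for $\RT z>0$.
\end{proof}

\begin{lemma}\label{trace}
For $x\in\cB$ and $\RT z>2$, the operator $K^2|D|^{-z}x$ is of trace class on
$\cK^\pm$, and
$$
\tr_{\cK^\pm}K^2|D|^{-z}x=\zeta(z)\,h(x).
$$
\end{lemma}

\begin{proof}
Fix $j=\pm\frac12$. The operator $K^2|D|^{-z}$, by which we mean its closure, is
diagonal in the basis $v^l_{jk}$ with eigenvalues $q^{2k}[l+\frac12]^{-z}$. Their
moduli add up to $\zeta(\RT z)<\infty$. Since $x$ is bounded, the product is of
trace class.

By \eqref{modular} and \eqref{weights},
$h((t^l_{jk})^*x\,t^l_{jk})=q^{-2j-2k}\,h(t^l_{jk}(t^l_{jk})^*x)$. Thus
\eqref{unit} gives
$$
\sum_kq^{2k}\,(xv^l_{jk},v^l_{jk})
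=[2l+1]\;h\Big(\sum_kt^l_{jk}(t^l_{jk})^*\,x\Big)=[2l+1]\,h(x).
$$
Multiply by $[l+\frac12]^{-z}$ and sum over $n=l+\frac12\ge1$.
\end{proof}

We can now state and prove the theorem of Schm\"udgen and Wagner.

\begin{theorem}\label{main}
Formula \eqref{tau} defines a non-trivial, $\cU_q(\mathrm{su}_2)$-invariant
$\sigma$-twisted cyclic 2-cocycle $\tau$ on $\mathcal{O}(\Sq)$. It is the cocycle
$\tau_{\omega,h}$ of the volume form $\omega$ of the calculus $(\Gamma,\dd)$. For
$x_0,x_1,x_2\in\mathcal{O}(\Sq)$ and $\RT z>2$,
\begin{align*}
\tau(x_0,x_1,x_2)
&=\zeta(z)^{-1}\,\tr_\cK\gamma_qK^2|D|^{-z}x_0[D,x_1][D,x_2]\\
&=\lambda^{-1}(\log q)\,\res_{z=2}\,
\tr_\cK\gamma_qK^2|D|^{-z}x_0[D,x_1][D,x_2].
\end{align*}
Here the quotient is extended by continuity across any zero of $\zeta$, and the
residue is that of the meromorphic continuation.
\end{theorem}

\begin{proof}
The algebraic assertions are Lemma \ref{nontrivial}. By \eqref{comm}, the
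operator $x_0[D,x_1][D,x_2]$ acts on $\cK^+$ as $x_0R_F(x_1)R_E(x_2)$ and on
$\cK^-$ as $x_0R_E(x_1)R_F(x_2)$. Both elements have degree zero, so they belong
to $\cB$. Lemma \ref{trace} now gives
$$
\tr_\cK\gamma_qK^2|D|^{-z}x_0[D,x_1][D,x_2]=\zeta(z)\,\tau(x_0,x_1,x_2).
$$
This is the first formula, and the second follows from Lemma \ref{zeta}.
\end{proof}

\begin{thebibliography}{KMT}

\bibitem[C]{C} A. Connes, {\it Noncommutative Geometry}, Academic Press, San
Diego, 1994.

\bibitem[DS]{DS} L. D\c{a}browski and A. Sitarz, Dirac operator on the standard
Podle\'s quantum sphere, Banach Center Publ. {\bf 61} (2003), 49--58.

\bibitem[H]{H} T. Hadfield, Twisted cyclic homology of all Podle\'s quantum
spheres, J. Geom. Phys. {\bf 57} (2007), 339--351.

\bibitem[HK]{HK} I. Heckenberger and S. Kolb, De Rham complex for quantized
irreducible flag manifolds, J. Algebra {\bf 305} (2006), 704--741.

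\bibitem[KS]{KS} A. Klimyk and K. Schm\"udgen, {\it Quantum Groups and Their
Representations}, Springer, Berlin, 1997.

\bibitem[KMT]{KMT} J. Kustermans, G. J. Murphy and L. Tuset, Differential calculi
over quantum groups and twisted cyclic cocycles, J. Geom. Phys. {\bf 44} (2003),
570--594.

\bibitem[LRZ]{LRZ} G. Landi, C. Reina and A. Zampini, Gauged Laplacians on
quantum Hopf bundles, Comm. Math. Phys. {\bf 287} (2009), 179--209.

\bibitem[M]{M} S. Majid, Noncommutative Riemannian and spin geometry of the
standard $q$-sphere, Comm. Math. Phys. {\bf 256} (2005), 255--285.

\bibitem[MR]{MR} B. Mesland and A. Rennie, Curvature and Weitzenb\"ock formula
for the Podle\'s quantum sphere, arXiv:2406.18483.

\bibitem[NT]{NT} S. Neshveyev and L. Tuset, A local index formula for the quantum
sphere, Comm. Math. Phys. {\bf 254} (2005), 323--341.

\bibitem[P]{P} P. Podle\'s, Differential calculus on quantum spheres, Lett. Math.
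Phys. {\bf 18} (1989), 107--119.

\bibitem[SW]{SW} K. Schm\"udgen and E. Wagner, Dirac operator and a twisted
cyclic cocycle on the standard Podle\'s quantum sphere, J. Reine Angew. Math.
{\bf 574} (2004), 219--235; arXiv:math/0305051.

\bibitem[T]{T} T. Tanisaki, Differential calculus on quantized irreducible flag
manifolds, arXiv:2609.13687.

\bibitem[W]{W} E. Wagner, On the noncommutative spin geometry of the standard
Podle\'s sphere and index computations, J. Geom. Phys. {\bf 59} (2009),
998--1016.

\bibitem[Wo]{Wo} S. L. Woronowicz, Differential calculus on compact matrix
pseudogroups (quantum groups), Comm. Math. Phys. {\bf 122} (1989), 125--170.

\end{thebibliography}

\end{document}
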